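# NECESSARY AND SUFFICIENT CONDITIONS FOR LARGE DEVIATIONS OF MARKOV CHAINS WITH CONVERGING TRANSITION MATRICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a Markov chain on a finite set whose transition matrices $P_n$ converge to a matrix $P$. Dietz and Sethuraman proved a large deviation principle for its additive functionals when the convergence is regular, and left open the problem of finding necessary and sufficient conditions. We give such conditions. With no assumption beyond $P_n\to P$, the exact upper and lower rates of the empirical measure are expressed through a deterministic shortest path problem. When the irreducible blocks of $P$ are aperiodic, only one rate function can occur, however irregular the convergence. It occurs if and only if finitely many explicit limits exist and a covering condition holds. The covering condition is automatic unless some blocks are linked in a cycle at subexponential cost. For periodic blocks the same is true once time is recorded modulo the period, and it can fail otherwise.

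*AMS subject classifications.* Primary 60F10; secondary 60J10.

*Key words and phrases.* Large deviations, nonhomogeneous Markov chain, routing cost, maximum principle, annealing.

**1. Introduction.** The aim of this article is to decide when a finite Markov chain with convergent transition matrices obeys a large deviation principle (LDP), and to find which rate functions can appear. A standard example is the Metropolis algorithm,
$$p_n(x,y)=g(x,y)\exp\{-\beta_n(H(y)-H(x))_+\},\qquad y\ne x,\tag{1.1}$$
where $g$ is an irreducible proposal kernel, $H$ is an energy and $\beta_n\to\infty$. If $H$ has several local minima, the limit matrix is reducible. Deviations of time averages then depend on the vanishing probabilities that link the minima.

Reducible homogeneous chains are well understood. Their rate functions need not be convex [9], and a weak LDP holds on any countable space [5, 11]; see also [6]. In the nonhomogeneous case, there are estimates for annealing with exponential schedules [3] and a detailed theory under uniform ellipticity [10]. Rare transitions with a kernel that is fixed along each trajectory are studied in [1, 13].

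The closest work is that of Dietz and Sethuraman [8], whose setting we adopt. Let $\Sigma$ have $\mathfrak r<\infty$ points, and let $P_n=\{p_n(x,y)\}$ be stochastic matrices converging to $P=\{p(x,y)\}$. Let $\mathbb P$ be the law of the chain with an arbitrary initial distribution $\pi$ whose $n$th step is made with $P_n$. For $f:\Sigma\to\mathbb R^d$, put
$$L_n=\frac1n\sum_{k=1}^n\delta_{X_k},\qquad Z_n(f)=\langle f,L_n\rangle .$$
All LDPs below have speed $n$. By contraction, $L_n$ satisfies an LDP exactly when every $Z_n(f)$ does.

The main theorem of [8], Theorem 3.3 there, gives an LDP under three hypotheses:

- Condition SIE: every irreducible block of $P$ can be reached.
- Assumption A: the largest probability linking any two blocks has an exact exponential rate.
- Either Assumption B, that these rates are realized from fixed states, or Assumption C, a form of aperiodicity.

The rate function is a sum of costs for resting in the blocks and for routing between them. Examples in [8] show that Assumption A is neither necessary nor sufficient, and the problem of characterizing the LDP is raised after the theorem. To our knowledge it has remained open.

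We answer it in two stages. First, Theorem 3.1 finds the exact upper and lower rates for every chain in the class. This gives an exact criterion for the LDP, for $L_n$ or for a single $Z_n(f)$, in terms of a deterministic optimization over paths.

That criterion leaves room for many rate functions, because in an irregular chain a cheapest path may return to a block many times. Our main result, Theorem 3.3, shows that under aperiodicity no new rate function arises. If $L_n$ satisfies any LDP, its rate function is the resting and routing formula of [8], evaluated at the best-case routing exponents. The theorem also gives explicit necessary and sufficient conditions.

The division into resting and routing costs, and the ordering of blocks by last visit, come from [8]. The main new step is a strong maximum principle for the routing cost. Its proof begins with the classical device of touching a closed set by a ball, as in Bony [2], and then exchanges pieces of optimal paths with different horizons.

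**2. Preliminaries.** We set $0\cdot\infty=0$ and $\inf\varnothing=\infty$, and round noninteger times down. The norm $|\cdot|$ is the $\ell^1$ norm, except in Section 7. The unit vectors are $e_i$, and $s(K)=\sum_{i\in K}s_i$.

2.1. *Classes and resting costs.* A state on no cycle of $P$ is *degenerate*. The other states split into communicating classes $C_i$, $i\in\mathcal G$, on each of which $P$ restricts to an irreducible substochastic matrix $P(i)$. A step $(x,y)$ is *inner* if $x,y$ lie in the same $C_i$ and $p(x,y)>0$. Otherwise it is *outer*.

Fix $n_0$ such that $p_n(x,y)>0$ for all inner steps and all $n\ge n_0$. Let $V$ be the set of $i\in\mathcal G$ with $\mathbb P(X_k\in C_i)>0$ for some $k\ge n_0$. From now on, a *class* is a member of $V$. Let $\Omega$ be the set of probability vectors on $V$, and write $\bar\mu=(\mu(C_i))_{i\in V}$ for a probability $\mu$ on $\Sigma$.

For $\lambda\in\mathbb R^\Sigma$, let $\rho_i(\lambda)$ be the Perron–Frobenius eigenvalue of $\{p(x,y)e^{\lambda(y)}:x,y\in C_i\}$. Define
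$$\Lambda(\lambda,\mu)=\langle\lambda,\mu\rangle-\sum_{i\in V}\mu(C_i)\log\rho_i(\lambda),\qquad \mathbb I(\mu)=\sup_\lambda\Lambda(\lambda,\mu).$$
Then $\mathbb I(\mu)=\infty$ unless $\bar\mu\in\Omega$. In that case the supremum splits as
$$\mathbb I(\mu)=\sum_{i\in V}\mu(C_i)\,\mathbb I_i\big(\mu(\cdot\mid C_i)\big),\qquad \mathbb I_i(\nu)=\sup_\lambda\{\langle\lambda,\nu\rangle-\log\rho_i(\lambda)\}.$$

We use the following standard fact ([8], Proposition 2.1; see also [7], Section 3.1). The function $\mathbb I_i$ is nonnegative and not identically infinite. For the homogeneous chain run with $P$ from $x\in C_i$, the laws of $L_m$, restricted to the event $\{X_1,\dots,X_m\in C_i\}$, satisfy the LDP with rate $\mathbb I_i$.

2.2. *Tolls.* A *segment* is a sequence $\gamma=(x_k,\dots,x_l)$ with $\mathbb P(X_k=x_k,\dots,X_l=x_l)>0$. It is a *path* if $k=0$. Its *toll* is
$$c(\gamma)=-\sum_{k<m\le l:\ (x_{m-1},x_m)\text{ outer}}\log p_m(x_{m-1},x_m).$$
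Its *occupation* $\operatorname{occ}(\gamma)\in\mathbb R^V$ counts the times $m\in(k,l]$ spent in each class. Define
$$t_n(v,\varepsilon)=\inf\{c(\gamma)/n:\ \gamma\text{ a path with $n$ steps},\ |\operatorname{occ}(\gamma)/n-v|<\varepsilon\},$$
and, for $v\in\Omega$,
$$T^-(v)=\lim_{\varepsilon\downarrow0}\liminf_{n}t_n(v,\varepsilon),\qquad T^+(v)=\lim_{\varepsilon\downarrow0}\limsup_{n}t_n(v,\varepsilon).$$
These are lower and upper $\Gamma$-limits [4]. They are lower semicontinuous because
$$t_n(v,\varepsilon+|v-v'|)\le t_n(v',\varepsilon).\tag{2.1}$$

LEMMA 2.1. (i) *For each $A<\infty$, segments with toll at most $An$ have $o(n)$ outer steps, uniformly.*

(ii) *For each $\eta>0$, the probability that more than $\eta n$ of the first $n$ steps are outer is superexponentially small.*

PROOF. Call a step $(x,y)$ rare if $p(x,y)=0$. An outer step that is not rare descends strictly in the order of the communicating classes of $P$. So any $\mathfrak r$ successive outer steps include a rare one. Let
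$$\delta_k=\sup_{l>k}\max_x\sum_{y:\,p(x,y)=0}p_l(x,y),$$
so that $\delta_k\to0$. For large $k$, the count in (i) is at most $k+\mathfrak r(1+An/\log(1/\delta_k))$, and the probability in (ii) is at most $2^n\delta_k^{\lfloor\eta n/\mathfrak r\rfloor-k}$. Let $n\to\infty$ and then $k\to\infty$. $\square$

2.3. *Routing costs.* For $i\ne j$, a *direct crossing* from $i$ to $j$ is a segment from $C_i$ to $C_j$ whose intermediate states, if any, are degenerate. Put
$$u_0(i,j)=\liminf_n\frac1n\inf\{c(\gamma):\gamma\text{ a direct crossing from $i$ to $j$ starting at time }n\}.$$
Let $u(i,j)$ be the least value of $\sum_h u_0(j_h,j_{h+1})$ over chains $i=j_0,\dots,j_r=j$, and let $u(i,i)=0$. Then $u$ obeys the triangle inequality.

For large $k\le l$, define
$$W(k,l;i,j)=\max_{x\in C_i:\ \mathbb P(X_k=x)>0}\ \inf\{c(\gamma):\gamma=(x_k,\dots,x_l),\ x_k=x,\ x_l\in C_j\}.$$
Inner steps carry no toll, so $W$ does not increase when the window $[k,l]$ is enlarged. Also,
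$$W(k,m;i,j)\le W(k,l;i,a)+W(l,m;a,j).\tag{2.2}$$
Set
$$w^-(i,j)=\lim_{\varepsilon\downarrow0}\liminf_n\frac{W(n,(1+\varepsilon)n;i,j)}{n},\qquad w^+(i,j)=\lim_{\varepsilon\downarrow0}\limsup_n\frac{W(n,(1+\varepsilon)n;i,j)}{n}.$$
Applying (2.2) to adjacent windows shows that $w^+$ obeys the triangle inequality, and that
$$w^-(i,j)\le\min\{w^-(i,a)+w^+(a,j),\ w^+(i,a)+w^-(a,j)\}.\tag{2.3}$$

For a matrix $w$ with entries in $[0,\infty]$ and a nonzero $s\in[0,\infty)^V$, let
$$\Phi_w(s)=\min\sum_{h=1}^{k-1}(s_{i_1}+\dots+s_{i_h})\,w(i_h,i_{h+1}),$$
where the minimum is over orderings $i_1,\dots,i_k$ of the support of $s$. If $w$ obeys the triangle inequality and $V=\mathcal G$, the contraction of $\mathbb I(\mu)+\Phi_w(\bar\mu)$ under $\mu\mapsto\langle f,\mu\rangle$ is the function $\mathbb J_{-w}$ of [8].

2.4. *Clusters and itineraries.* The equivalence classes of the relation $u(i,j)=u(j,i)=0$ are called *clusters*. The value $u(i,j)$ depends only on the clusters of $i$ and $j$.

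An *itinerary* is a list $\sigma=(i_1,\dots,i_k)$ of classes from distinct clusters $K_1,\dots,K_k$, with $u(i_h,i_{h+1})<\infty$ for $h<k$. We append a symbol $i_{k+1}=*$ with $u(\cdot,*)=0$. For $s$ supported in $K_1\cup\dots\cup K_k$, put
$$S_0=0,\qquad S_h=s(K_1)+\dots+s(K_h),\qquad \ell^\sigma(s)=\sum_{h=1}^kS_h\,u(i_h,i_{h+1}).$$
The same formula defines $\ell^{\sigma'}$, possibly infinite, for any reordering $\sigma'$ of $\sigma$.

The *shadow* of $\sigma$ is the set of classes that can be visited at no extra cost:
$$\operatorname{Sh}(\sigma)=\{j:\ u(i_h,j)+u(j,i_{h+1})=u(i_h,i_{h+1})\text{ for some }1\le h\le k\}.$$
It contains $K_1,\dots,K_k$. Call $\sigma$ *essential* if $i_h\notin\operatorname{Sh}(i_{h+1},\dots,i_k)$ for every $h<k$. This property depends only on the clusters.

Let $\mathcal O_\sigma$ be the set of $s\ge0$ supported in $\bigcup K_h$ such that every $s(K_h)>0$, and $\ell^\sigma(s)<\ell^{\sigma'}(s)$ for every other ordering $\sigma'$. The points of $\mathcal O_\sigma$ that are positive on all of $\bigcup K_h$ form an open convex cone $\mathcal O^+_\sigma$ in $\mathbb R^{\bigcup K_h}$. The next lemma is proved in the Appendix.

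LEMMA 2.2. (i) *If $\sigma$ is essential, then $\Phi_u=\ell^\sigma$ on $\mathcal O_\sigma$. Moreover, $\mathcal O_\sigma$ contains every $s\geq0$ supported in $\bigcup K_h$ with $s(K_1)>0$ and all ratios $s(K_{h+1})/s(K_h)$ large enough.*

(ii) *If $\Phi_u(s)<\infty$, there is an essential $\sigma$ such that $\Phi_u(s)=\ell^\sigma(s)$ and $s$ lies in the closure of $\mathcal O_\sigma^+$.*

**3. Results.** The first two theorems require nothing beyond $P_n\to P$.

THEOREM 3.1. *For every probability $\mu$ on $\Sigma$,*
$$\lim_{\varepsilon\downarrow0}\limsup_n\frac1n\log\mathbb P(|L_n-\mu|<\varepsilon)=-\mathbb I(\mu)-T^-(\bar\mu),$$
$$\lim_{\varepsilon\downarrow0}\liminf_n\frac1n\log\mathbb P(|L_n-\mu|<\varepsilon)=-\mathbb I(\mu)-T^+(\bar\mu),$$
*where the right sides are $-\infty$ if $\mathbb I(\mu)=\infty$. Hence the large deviation upper bound holds with rate $\mathbb I(\mu)+T^-(\bar\mu)$, and the lower bound holds with rate $\mathbb I(\mu)+T^+(\bar\mu)$. An LDP holds for $L_n$ if and only if $T^-=T^+$ on $\Omega$. The same is true along any subsequence, with $T^\pm$ computed along it.*

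Call $T$ a *limit toll* if $T=T^-=T^+$ along some subsequence.

COROLLARY 3.1. *For a given $f$, the sequence $Z_n(f)$ satisfies an LDP if and only if the function*
$$z\mapsto\inf\{\mathbb I(\mu)+T(\bar\mu):\langle f,\mu\rangle=z\}$$
*is the same for all limit tolls $T$. It is then the rate function.*

THEOREM 3.2. *On $\Omega$ we have $\Phi_u\le T^-\le T^+\le\Phi_{w^+}$. In particular, the LDP holds if $w^+=u$.*

Under Condition SIE we have $V=\mathcal G$, and the matrices $\mathcal U_0,\mathcal T_1$ of [8] satisfy $-\mathcal U_0\le u\le w^+\le-\mathcal T_1$. Together with the comparison of $\mathcal T_1$ and $\mathcal T_0$ in [8], Proposition 4.10, this shows that Theorem 3.2 contains Theorems 3.1–3.3 of that paper.

We now state the conditions for the main theorem.

CONDITION MIX. There is an $N$ such that, for all large $k$ and all $i\in V$, any $x,y\in C_i$ with $\mathbb P(X_k=x)>0$ and $\mathbb P(X_{k+N}=y)>0$ are joined by a segment inside $C_i$, from time $k$ to time $k+N$, with toll $o(k)$.

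This holds if every $P(i)$ is aperiodic. More generally, it holds under Assumption C of [8], which says that the steps in $C_i$ with probability $e^{-o(n)}$ form a primitive matrix.

CONDITION REG. For every essential itinerary and every $h<k$, we have $w^+(i_h,i_{h+1})=u(i_h,i_{h+1})$.

CONDITION COV. For every essential itinerary $\sigma$, every $s\in\mathcal O_\sigma$ and every $h\le k$, there are segments in the time intervals $[nS_{h-1},nS_h]$ that have toll $o(n)$ and spend time $ns_i+o(n)$ in $C_i$ for each $i\in K_h$.

Condition REG is a finite list of limits. Condition COV is automatic for a cluster that consists of one class.

THEOREM 3.3. *Assume Condition MIX. The following are equivalent.*

(a) *$L_n$ satisfies an LDP with some rate function.*

(b) *$L_n$ satisfies the LDP with rate function $\mathbb I(\mu)+\Phi_u(\bar\mu)$.*

(c) *Conditions REG and COV hold.*

Suppose that there are no degenerate states, and that Condition SIE and Assumption C of [8] hold. Then $u=-\mathcal U_0$. So the function $\mathbb J_{\mathcal U_0}$, which is in general only an upper bound in [8], is the only possible rate function for $L_n$.

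COROLLARY 3.2. *Assume Condition MIX.*

1. *If $u(i,j)+u(j,i)>0$ for all $i\ne j$, then $L_n$ satisfies an LDP if and only if Condition REG holds.*
2. *If $u(i,j)>0$ for all $i\neq j$, then $L_n$ satisfies an LDP if and only if $w^+=u$.*

Indeed, in both cases the clusters are single classes. In the second case, every pair $(i,j)$ with $0<u(i,j)<\infty$ is an essential itinerary, while $u(i,j)=\infty$ forces $w^+(i,j)=\infty$. For instance, $w^+=u$ in the example of [8], Section 12.1, but not in that of Section 12.2.

*Periodic classes.* Let $P$ be arbitrary, and let $D$ be a common multiple of the periods of the $P(i)$. The chain $(X_k,\ k\bmod D)$ again has convergent transition matrices. It satisfies Condition MIX: two reachable states in one of its classes, $N$ time steps apart, lie in compatible cyclic subclasses, so inner steps join them when $N$ is large.

Theorem 3.3 therefore decides, for every $P$, when all the averages $n^{-1}\sum_{k\le n}f(X_k,k\bmod D)$ obey the LDP. For $L_n$ itself, when Condition MIX fails, the criterion is that of Theorem 3.1. Section 10.2 shows that (a) then need not imply (b).

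For the Metropolis algorithm, [8] proves the LDP when $\beta_n/n$ converges. The converse also holds.

COROLLARY 3.3. *In (1.1), suppose that $g(x,x)>0$ for all $x$, that $\beta_n$ is nondecreasing, and that $P$ has at least two closed classes. Then $L_n$ satisfies an LDP if and only if $\beta_n/n$ converges in $[0,\infty]$.*

Section 4 derives Theorem 3.3 from five propositions. Theorem 3.1 is proved in Section 5, and Theorem 3.2 and the propositions in Sections 6–9. Section 10 contains two examples. Lemma 2.2 and Corollary 3.3 are proved in the Appendix.

**4. Outline of the proof of the main theorem.**

4.1. *Scales and routes.* We will compare uncountably many sequences of paths at once, so it is convenient to replace subsequences by ultrafilters. A *scale* is a free ultrafilter on $\mathbb N$. Once a scale is fixed, limits in $n$ are taken along it, and a choice among finitely many options may be treated as independent of $n$. A property that holds at every scale holds for all large $n$.

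We use the following terms.

- A *time* is a sequence of integers $k_n\to\infty$. Its *position* is $\lim k_n/n$.
- A *route* is a sequence of paths $\gamma^n$ with lengths of order $n$ and tolls $O(n)$.
- The toll and occupation of a route, or of a piece of it between two times, are the limits of the corresponding quantities divided by $n$.
- A piece *occupies* a class if the corresponding coordinate of its occupation is positive.
- A piece that starts in $C_i$ and ends in $C_j$ is a *passage* from $i$ to $j$.

By Lemma 2.1, the total occupation of a piece equals its duration.

LEMMA 4.1. (i) *A passage from $i$ to $j$ starting at position $t>0$ has toll at least $t\,u(i,j)$.*

(ii) *Assume Condition MIX. If one route is in $C_i$ at some time, and a route is in $C_i$ at a time of larger position, then these points can be joined by a toll-free stay in $C_i$. A passage from $i$ to $j$ starting at a positive position can be preceded by such a stay from position $0$. If the passage lies strictly between positions $t>0$ and $t'$, its toll is at least $\lim W(nt,nt';i,j)/n$.*

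(iii) *We have $u\le w^-\le w^+$. Under Condition MIX, also $w^-\le u_0$.*

The first two propositions do not assume an LDP. They are proved, with the lemma, in Section 6.

PROPOSITION 4.1. *Let $\sigma$ be essential and $s\in\mathcal O_\sigma$. Consider a route with occupation $s$ and toll at most $\ell^\sigma(s)$. Between positions $S_{h-1}$ and $S_h$ it occupies only classes of $K_h$. A piece from position $t$ to position $t'$ has toll at most*
$$\sum_{h:\,t\le S_h\le t'}S_h\,u(i_h,i_{h+1}).$$

PROPOSITION 4.2. *Conditions MIX, REG and COV imply $T^+\le\Phi_u$.*

4.2. *Consequences of an LDP.* In this subsection and in Sections 7–9, assume Condition MIX and statement (a). By Theorem 3.1, $T^-=T^+=:T$. Extend $T$ to nonzero $s\ge0$ by $T(s)=|s|\,T(s/|s|)$. The extension is lower semicontinuous and homogeneous, and $T\ge\Phi_u$ by Theorem 3.2.

By the definition of $T^-$, every route with occupation $s$ has toll at least $T(s)$. By the definition of $T^+$, if $T(s)<\infty$, then *at every scale* some route has occupation $s$ and toll exactly $T(s)$. Call such a route *optimal*.

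PROPOSITION 4.3 (Strong maximum principle). *Let $S\subset V$, let $O\subset(0,\infty)^S$ be an open convex cone, and let $\ell$ be linear with $T\ge\ell$ on $O$. If $T=\ell$ at one point of $O$, then $T=\ell$ throughout $O$.*

PROPOSITION 4.4. *Condition REG holds.*

PROPOSITION 4.5. *If $u(i,j)=0$, then $T(\alpha e_i+\alpha' e_j)=0$ for all $\alpha,\alpha'>0$.*

These are proved in Sections 7, 8 and 9, respectively.

4.3. *Proof of Theorem 3.3.* Clearly (b) implies (a). By Proposition 4.2 and Theorems 3.1 and 3.2, (c) implies (b). Now assume (a).

STEP 1. Fix a scale. Say that $i$ *leads to* $j$ if toll-free passages from $i$ to $j$ start at arbitrarily large positions. By Lemma 4.1(ii), this relation is transitive.

Let $i\ne j$ lie in the same cluster. By Proposition 4.5, an optimal route with occupation $2t(e_i+e_j)$ is toll-free, and it visits both classes after position $t$. As $t$ is arbitrary, one of $i,j$ leads to the other. Hence each cluster can be listed so that each class leads to the next.

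STEP 2. Let $\sigma$ be essential. We build a route as follows. Run through the list of $K_1$ by toll-free passages, staying a positive time in each class. By Lemma 4.1(i), these passages occupy only classes of $K_1$. Then wait until some position $S_1$.

By Proposition 4.4, we can pass from there to the first class of $K_2$ in duration zero, with toll $S_1u(i_1,i_2)$. For this, let $\varepsilon\downarrow0$ slowly with $n$ in the definition of $w^+$. Run through $K_2$, wait until a position $S_2$ much larger than $S_1$, and continue in this way.

By Lemma 2.2(i), the resulting occupation $s$ lies in $\mathcal O^+_\sigma$. The toll is $\ell^\sigma(s)$. Since $T\ge\Phi_u=\ell^\sigma$ on $\mathcal O_\sigma^+$, Proposition 4.3 gives $T=\ell^\sigma$ on all of $\mathcal O_\sigma^+$. Lemma 2.2(ii) and lower semicontinuity now give $T\le\Phi_u$ everywhere. This proves (b).

STEP 3. It remains to check Condition COV. Let $s\in\mathcal O_\sigma$, and let $\eta>0$ be small. At any scale, Proposition 4.1 applies to an optimal route with occupation $s$. Its piece between positions $S_{h-1}+\eta$ and $S_h-\eta$ is toll-free and has occupation within $2\eta$ of $s|_{K_h}$.

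As the scale is arbitrary, for all large $n$ there is a segment in $[nS_{h-1},nS_h]$ with toll at most $\eta n$ and occupation within $3\eta n$ of $ns|_{K_h}$. Let $\eta\downarrow0$ slowly with $n$. $\square$

**5. Reduction to tolls.** Since $p_k/p\to1$ on inner steps, replacing $p_k$ by $p$ in any set of inner steps at times $n_0\le k\le n$ changes a product by a factor $e^{o(n)}$, uniformly.

PROOF OF THEOREM 3.1.

STEP 1 (Upper bound). Fix $\lambda$. On each $C_i$, let $\psi>0$ be a right eigenvector for $\rho_i(\lambda)$, and define the stochastic matrix
$$q(x,y)=\frac{p(x,y)e^{\lambda(y)}\psi(y)}{\rho_i(\lambda)\psi(x)}.$$
The ratios of $\psi$ telescope along each run of inner steps. Consider a path with $n$ steps, of which at most $\eta n$ are outer, and with $|L_n-\mu|<\varepsilon$. Its probability is at most
$$\exp\big\{-n\big[t_n(\bar\mu,\varepsilon)+\Lambda(\lambda,\mu)-A(\varepsilon+\eta)-o(1)\big]\big\}\prod_{\text{inner steps}}q(x_{k-1},x_k),$$
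where $A$ does not depend on $n,\varepsilon,\eta$.

Fix the initial state and the times and endpoints of the outer steps. The products of $q$ then sum to at most 1. The number of such choices is at most
$$\sum_{j\le\eta n}\binom nj\mathfrak r^{j+1}\le\mathfrak r\,e^{n\kappa(\eta)},$$
where $\kappa(\eta)\to0$ as $\eta\downarrow0$. Paths with more outer steps are negligible by Lemma 2.1(ii).

Take the upper or lower limit in $n$, let $\eta\downarrow0$ and $\varepsilon\downarrow0$, and optimize over $\lambda$. This proves "$\le$" in both formulas. When $\mathbb I(\mu)=\infty$, only $t_n\ge0$ is needed.

STEP 2 (Filling one run). Suppose $\mathbb I(\mu)<\infty$. Let $\mu_i=\mu(\cdot\mid C_i)$ if $\mu(C_i)>0$. Otherwise choose any $\mu_i$ with $\mathbb I_i(\mu_i)<\infty$.

Given $\varepsilon>0$, there is an $m_0$ with the following property. Suppose $m\ge m_0$ and $x,y\in C_i$ are joined by $m$ inner steps. Then the sequences of $m$ inner steps from $x$ to $y$ with empirical measure within $\varepsilon$ of $\mu_i$ have total $P$-weight at least $e^{-m(\mathbb I_i(\mu_i)+\varepsilon)}$.

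To see this, choose $b$ so that any two states of $C_i$ in compatible cyclic subclasses are joined by exactly $b$ inner steps. Apply the homogeneous lower bound to the first $m-b$ steps. The state reached is automatically compatible with $y$, so the last $b$ steps can end at $y$.

STEP 3 (Lower bound). Fix $B<\infty$. Suppose $t_n(\bar\mu,\varepsilon)\le B$, and take a minimizing path. It has $o(n)$ outer steps by Lemma 2.1(i).

Keep its first $n_0$ steps, its outer steps, and those maximal inner runs after time $n_0$ that are shorter than $m_0$. These account for $o(n)$ steps and contribute a factor $\exp\{-nt_n(\bar\mu,\varepsilon)-o(n)\}$. Refill every other run as in Step 2, keeping its endpoints. For large $n$, all resulting paths have $|L_n-\mu|<3\varepsilon$. Thus
$$\frac1n\log\mathbb P(|L_n-\mu|<3\varepsilon)\ge-t_n(\bar\mu,\varepsilon)-\mathbb I(\mu)-A'\varepsilon-o(1),$$
with $A'$ depending only on the $\mu_i$. This proves "$\ge$" in both formulas.

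STEP 4. On a compact space, these local estimates give the two bounds, and an LDP holds exactly when the two local rates agree ([7], Theorems 4.1.11 and 4.1.18). Every $v\in\Omega$ equals $\bar\mu$ for some $\mu$ with $\mathbb I(\mu)<\infty$. So the rates agree exactly when $T^-=T^+$. The proof is unchanged along a subsequence. $\square$

PROOF OF COROLLARY 3.1. Every subsequence has a further one along which $t_n(v,\varepsilon)$ converges for all rational $v$ and $\varepsilon$. By (2.1), it defines a limit toll $T$. Along it, $Z_n(f)$ satisfies the LDP with the stated function, by contraction. If all these functions agree, the LDP holds along the full sequence. The converse follows from the uniqueness of rate functions. $\square$

**6. Routing bounds.**

PROOF OF LEMMA 4.1. For (i), erase loops from the list of classes visited. This leaves fewer than $|V|$ disjoint direct crossings, which form a chain from $i$ to $j$. Each starts at a position at least $t$, so its toll is at least $t$ times the corresponding value of $u_0$.

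For (ii), take inner steps until $N$ steps before the second time, and then use Condition MIX. For the other two claims, start from a fixed path entering $C_i$, or from the state attaining the maximum in $W$. After the passage, use inner steps.

In (iii), $u\le w^-$ follows from (i). By Lemma 2.1, a direct crossing with toll $O(n)$ has $o(n)$ steps. So (ii) gives $w^-\le u_0$. $\square$

PROOF OF THEOREM 3.2. If $T^-(s)<\infty$, then at some scale there is a route with occupation $s$ and toll $T^-(s)$. Order the clusters charged by $s$ according to their last visits. Let $\sigma'=(i'_1,\dots,i'_k)$ list representatives in this order, with partial sums $S'_h$, and let $\tau_h$ be the position of the $h$th last visit. Then $\tau_h\ge S'_h>0$. By Lemma 4.1(i),
$$\text{toll}\ \ge\ \sum_{h<k}\tau_h\,u(i'_h,i'_{h+1})\ \ge\ \ell^{\sigma'}(s)\ \ge\ \Phi_u(s).\tag{6.1}$$

For the other bound, order the support of $s\in\Omega$ as $i_1,\dots,i_k$. Put $S_h=s_{i_1}+\dots+s_{i_h}$ and $m_h=\lfloor nS_h\rfloor$. Enter $C_{i_1}$ by a fixed path. Pass from $i_h$ to $i_{h+1}$ during $[m_h,(1+\varepsilon)m_h]$, and take inner steps at all other times. This gives
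$$t_n(s,3|V|\varepsilon)\le\frac1n\sum_{h<k}W(m_h,(1+\varepsilon)m_h;i_h,i_{h+1})+o(1).$$
Hence $T^+\le\Phi_{w^+}$. $\square$

Every large integer equals $m_1$ for some $n$. For $k\geq 2$, the last display therefore also gives
$$T^-(s)\le S_1w^-(i_1,i_2)+\sum_{1<h<k}S_h\,w^+(i_h,i_{h+1}).\tag{6.2}$$

PROOF OF PROPOSITION 4.1. Since $s\in\mathcal O_\sigma$, (6.1) forces $\sigma'=\sigma$, with equality throughout. Set $\tau_0=0$, and call the piece ending at the last visit to $K_h$, and beginning at the previous last visit, the $h$th stretch. The first stretch is toll-free. For $h>1$, the $h$th stretch has toll exactly $\tau_{h-1}u(i_{h-1},i_h)$. Also, $\tau_h>S_h$ implies $u(i_h,i_{h+1})=0$.

Suppose that the $h$th stretch occupies $K_m$ for some $m>h$. Then $\tau_r>S_r$ for $h\le r<m$, and so $u(i_h,i_m)=0$. The stretch also visits $K_m$ at a position $t>\tau_{h-1}$. Its toll is therefore at least
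$$\tau_{h-1}u(i_{h-1},i_m)+t\,u(i_m,i_h)\ \ge\ \tau_{h-1}u(i_{h-1},i_h)+(t-\tau_{h-1})\,u(i_m,i_h),$$
where the terms involving $i_0$ are omitted if $h=1$. Hence $u(i_m,i_h)=0$. This is impossible, because $K_h\ne K_m$. The first claim follows.

Consequently, for small $\eta$ and each $h<k$, there is a passage from $K_h$ to $K_{h+1}$ within distance $\eta$ of position $S_h$. Its toll is at least $(S_h-\eta)u(i_h,i_{h+1})$. Subtract these tolls, for $S_h\notin[t,t']$, from the total $\ell^\sigma(s)$, and let $\eta\downarrow0$. $\square$

PROOF OF PROPOSITION 4.2. Let $\sigma$ be essential, let $s\in\mathcal O_\sigma\cap\Omega$, and let $\eta>0$ be small. Take the segments given by Condition COV. Trim the $h$th so that it starts at its first visit to $K_h$ after time $n(S_{h-1}+\eta)$ and ends at its last visit to $K_h$. This removes at most $\eta n+o(n)$ steps.

Suppose the $h$th piece ends in class $a$ and the next begins in class $b$. Condition REG applies to $(a,b)$, since being essential depends only on the clusters. Wait in $C_a$ until time $nS_h$. Pass to $C_b$ by time $n(S_h+\eta/2)$, with toll at most $nS_hu(a,b)+o(n)$. Join the next piece by Condition MIX. The first piece is reached in the same way from a fixed path.

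Letting $\eta\downarrow0$ gives $T^+(s)\le\ell^\sigma(s)$. Lemma 2.2(ii) and lower semicontinuity complete the proof. $\square$

**7. The strong maximum principle.** In this section, $|\cdot|$ is the Euclidean norm on $\mathbb R^S$.

PROOF OF PROPOSITION 4.3. The set $Z=\{s\in O:T(s)=\ell(s)\}$ is a nonempty cone, and it is relatively closed in $O$. Suppose $Z\ne O$.

STEP 1 (Choice of a normal). Since $O$ is connected, $Z$ is not open. So there are pairs $(y,z)$ such that $y\notin\overline Z$, and $z\in Z$ is a nearest point of $\overline Z$ to $y$. Choose a pair for which $\nu=y-z$ has as many distinct coordinates as possible. Replacing $y$ by $(y+z)/2$, we may assume that $z$ is the unique nearest point.

A *level* is a maximal subset of $S$ on which $\nu$ is constant. Let $E$ be the space of vectors that are constant on each level, and let $\Pi$ be the orthogonal projection onto $E$.

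If $y'$ is close to $y$, any nearest point $z'$ is close to $z$, and so belongs to $Z$. The vector $y'-z'$ separates all coordinates that $\nu$ separates. By maximality, $y'-z'\in E$. Thus, for $\xi\perp E$,
$$\operatorname{dist}(y'+\xi,Z)^2\le\operatorname{dist}(y',Z)^2+|\xi|^2.$$
Apply this in both directions along a finely divided line segment. It follows that $\operatorname{dist}(y+\xi,Z)=|\nu|$ for all small $\xi\perp E$.

If $z+\Delta\in Z$ and $\Delta$ is small, take $\xi=\Delta-\Pi\Delta$ to get $|\nu|\le|\nu-\Pi\Delta|$. Since $Z$ is a cone, there is an $r>0$ such that, for $\theta\in[1,2]$ and $|\Delta|<r$, we have $\theta z+\Delta\in O$ and
$$\theta z+\Delta\in Z\quad\Longrightarrow\quad2\langle\nu,\Delta\rangle\le|\Pi\Delta|^2.\tag{7.1}$$
The cone property also gives $\langle\nu,z\rangle=0$. As $z>0$ and $\nu\ne0$, there are at least two levels.

Let $b$ be the least gap between distinct values of $\nu$, and fix $0<\delta<\min\{r,b\}/2$. Suppose that $\Delta$ moves a total mass $m\le\delta$ into one level from levels where $\nu$ is smaller, and otherwise only redistributes mass within levels. Then $\langle\nu,\Delta\rangle\ge bm$ and $|\Pi\Delta|\le2m$. By (7.1), for such $\Delta$ with $|\Delta|<r$,
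$$\theta z+\Delta\in Z\quad\Longrightarrow\quad m=0.\tag{7.2}$$

STEP 2 (Finitely many changes of level). Fix a scale. For each $\theta\in[1,2]$, choose an optimal route $\gamma_\theta$ with occupation $\theta z$. We claim that it splits into finitely many pieces, each occupying at most one level. It suffices to treat a piece of duration at most $\delta$. We use induction on the number of classes that it occupies.

Write $\ell(s)=\sum\ell_js_j$. Among the occupied classes, choose $i$ to maximize $\ell_i$ and, subject to this, $\nu_i$. Replace the part of the piece between its first and last visits to $C_i$ by a toll-free stay in $C_i$, using Lemma 4.1(ii).

The toll does not increase. The occupation changes by some $\Delta$ with $|\Delta|\le2\delta$ and $\ell(\Delta)\ge0$. Hence
$$\ell(\theta z+\Delta)\le T(\theta z+\Delta)\le\ell(\theta z).$$
So $\ell(\Delta)=0$ and $\theta z+\Delta\in Z$. Every class $j$ occupied by the replaced part therefore has $\ell_j=\ell_i$, and so $\nu_j\le\nu_i$. By (7.2), this part occupies only the level of $i$. The two remaining parts do not occupy $i$, and the induction hypothesis applies to them.

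STEP 3 (Exchange). Thus $\gamma_\theta$ occupies successive levels $A_0,\dots,A_p$, with $A_{h-1}\ne A_h$. The changes occur at positions $0<\tau_1<\dots<\tau_p$, all before the end of the route.

Enclose the $\tau_h$ in the interiors of disjoint intervals $[a_h,b_h]$ with rational endpoints and length at most $\delta$, lying strictly within the duration of the route. Record the levels, the intervals, and the states of the route at the times $\lfloor na_h\rfloor$ and $\lfloor nb_h\rfloor$. There are only countably many possible records. So two values $\theta\ne\theta'$ share one. Let $\tau'_h$ be the positions for $\gamma_{\theta'}$.

Exchange the pieces of the two routes over $[a_h,b_h]$. The new occupations are $\theta z+\Delta$ and $\theta'z-\Delta$, with $|\Delta|\le2\delta$. The new tolls still add up to $\ell(\theta z)+\ell(\theta'z)$. Since $T\ge\ell$ on $O$, both new occupations lie in $Z$.

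One of $\pm\Delta$ moves mass $|\tau_h-\tau_h'|$ from the lower of the levels $A_{h-1},A_h$ to the higher. So (7.2) gives $\tau_h=\tau'_h$, for every $h$.

The two routes therefore spend equal time in each level $A\ne A_p$. Such a level exists, and $\theta z(A)=\theta'z(A)$ contradicts $z(A)>0$. $\square$

**8. Regularity of essential steps.** Call a pair $(i,j)$ with $u(i,j)<\infty$ *attained* if $w^-(i,j)=u(i,j)$, and *regular* if $w^+(i,j)=u(i,j)$. Call an itinerary regular if all its steps are. By (2.3) and Lemma 4.1(iii), we have the following composition rule.

> Suppose $u(i,j)=u(i,a)+u(a,j)$. If one of $(i,a)$, $(a,j)$ is regular and the other is attained, then $(i,j)$ is attained.

PROOF OF PROPOSITION 4.4.

STEP 1. *Let $\sigma$ be essential. If its first step is attained and its other steps are regular, then its first step is regular.*

By (6.2) and homogeneity, $T(s)\le\ell^\sigma(s)$ for all $s$ with support $\{i_1,\dots,i_k\}$. Given $0<\eta<\varepsilon$, Lemma 2.2(i) provides such an $s\in\mathcal O_\sigma$ with $s_{i_1}=1+\eta$.

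At any scale, apply Proposition 4.1 to an optimal route with occupation $s$. It contains a passage from $i_1$ to $i_2$, strictly between positions $1$ and $1+\varepsilon$, with toll at most $(1+\eta)u(i_1,i_2)$. By Lemma 4.1(ii), and since the scale is arbitrary,
$$\limsup_n\frac1nW(n,(1+\varepsilon)n;i_1,i_2)\le(1+\eta)u(i_1,i_2).$$
Let $\eta\downarrow0$ and then $\varepsilon\downarrow0$.

STEP 2. We show that every essential $\sigma$ is regular, by induction on $|\operatorname{Sh}(\sigma)|$. We may assume $k\ge2$. Put $B=\operatorname{Sh}(i_2,\dots,i_k)$. This is a proper subset of $\operatorname{Sh}(\sigma)$, since $i_1\notin B$. So $(i_2,\dots,i_k)$ is regular, and it remains to treat the pair $(i_1,i_2)$.

For $j\in B$, let $h\ge2$ be the largest index with $u(i_h,j)+u(j,i_{h+1})=u(i_h,i_{h+1})$. Then $\sigma_j=(j,i_{h+1},\dots,i_k)$ is essential. By the triangle inequality, its shadow is contained in $B$. So $\sigma_j$ is regular by induction.

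If $a\notin B$ and $u(a,j)<\infty$, then $(a,\sigma_j)$ is also essential. Step 1 gives
$$a\notin B,\quad j\in B,\quad(a,j)\text{ attained}\quad\Longrightarrow\quad(a,j)\text{ regular}.\tag{8.1}$$

STEP 3. Choose a chain $i_1=j_0,\dots,j_r=i_2$ realizing the minimum in the definition of $u(i_1,i_2)$. Then $u$ is additive along the chain. Each link has $u_0=u$, and so is attained by Lemma 4.1(iii). Note that $j_0\notin B$ and $j_r\in B$.

We prove, by downward induction on $p$, that $(j_p,j_r)$ is regular whenever $j_p\notin B$. Let $q>p$ be the first index with $j_q\notin B$, or let $q=r$ if there is none.

Alternate (8.1) with the composition rule. This shows, successively for $h=p+1,\dots,q$, that $(j_p,j_h)$ is attained, and that it is regular if $j_h\in B$. If $q=r$, we are done. Otherwise $(j_q,j_r)$ is regular by induction. Then $(j_p,j_r)$ is attained by the composition rule, and regular by (8.1).

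Taking $p=0$ completes the proof. $\square$

**9. Routing within clusters.** Write $i\sim j$ if $T(\alpha e_i+\alpha'e_j)=0$ for all $\alpha,\alpha'>0$. Write $i\to j$ if $\liminf_nW(n,Rn;i,j)/n=0$ for some $R$. Both relations are reflexive. The difficulty is that the cheap crossings in a chain of classes may occur at widely separated times.

PROOF OF PROPOSITION 4.5.

STEP 1. If $i\to j$, then at some scale there is a toll-free passage from $i$ to $j$ starting at position 1. Add stays before and after it. We obtain a toll-free route whose occupation has support $S\ni i,j$. Proposition 4.3 with $\ell=0$ shows that $T=0$ on $(0,\infty)^S$. By lower semicontinuity,
$$i\to j\quad\Longrightarrow\quad i\sim j.\tag{9.1}$$

Conversely, let $i\sim j$. At every scale, an optimal route with occupation $2e_i+2e_j$ is toll-free and visits both classes after position $3/2$. So Lemma 4.1(ii) gives
$$i\sim j\quad\Longrightarrow\quad\min\{W(n,5n;i,j),\,W(n,5n;j,i)\}=o(n).\tag{9.2}$$

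STEP 2. *If $i\to a$, $a\sim j$ and $i\not\sim j$, then $W(n,Rn;i,a)=o(n)$ for some $R$.*

Choose an integer $R\ge5$ that witnesses $i\to a$, and write $\alpha_n(\cdot,\cdot)=W(n,Rn;\cdot,\cdot)/n$. For $Rn\le m\le2Rn$, (2.2) gives
$$W(n,2R^2n;i,j)\le n\alpha_n(i,a)+m\alpha_m(a,j),$$
and likewise with $i$ and $j$ interchanged. By (9.1), neither $i\to j$ nor $j\to i$. So there is an $\varepsilon>0$ such that, for all large $n$ and all such $m$,
$$\max\{\alpha_n(i,a),\alpha_m(a,j)\}\ge\varepsilon,\qquad\max\{\alpha_n(j,a),\alpha_m(a,i)\}\ge\varepsilon.\tag{9.3}$$

Take a large $n$ with $\alpha_n(i,a)<\varepsilon$. For $m\in[Rn,2Rn]$, we get $\alpha_m(a,j)\ge\varepsilon$ from (9.3), and then $\alpha_m(j,a)<\varepsilon$ from (9.2). Repeat this using the second inequality in (9.3), and (9.2) for $i\sim a$. We obtain
$$\alpha_m(a,i)\ge\varepsilon\quad\text{and}\quad\alpha_m(i,a)<\varepsilon\qquad\text{for all }m\in[R^2n,4R^2n].$$

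By iteration, the same holds on $[R^{2h}n,4^hR^{2h}n]$ for every $h\ge1$. These intervals cover all large integers. So $\alpha_m(a,i)\ge\varepsilon$ eventually, and (9.2) forces $\alpha_m(i,a)\to0$.

STEP 3. We show by induction on $r$ that $j_0\to j_1\to\dots\to j_r$ implies $j_0\sim j_r$. The case $r=1$ is (9.1).

Let $r\ge2$, and suppose $j_0\not\sim j_r$. By induction, $j_1\sim j_r$. Step 2 then gives $W(n,Rn;j_0,j_1)=o(n)$ along the full sequence. Together with $j_1\to j_2$ and (2.2), this gives $j_0\to j_2$. The shorter chain yields $j_0\sim j_r$, a contradiction.

Finally, if $u(i,j)=0$, then $i$ is joined to $j$ by a chain of links with $u_0=0$. By Lemma 4.1(iii), each link satisfies the relation $\to$. Hence $i\sim j$. $\square$

**10. Examples.** The first example shows that Condition COV is not determined by the exponents $u$ and $w^\pm$. The second shows that Condition MIX cannot be removed from Theorem 3.3.

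10.1. *A threshold for covering.* Let $\Sigma=\{1,\dots,M\}$ with $M\ge2$, let $\pi$ be uniform, and fix $\theta>1$. Put $m_k=\lceil\theta^k\rceil$ for $k\ge0$. If $n$ is one of the $m_k$, let all off-diagonal entries of $P_n$ equal $1/(Mn)$. Otherwise let $P_n$ be the identity.

For every $\theta$, we have $u=w^-=0$, and $w^+(i,j)=\infty$ for $i\ne j$. There is a single cluster, so Condition REG is vacuous. Nevertheless,
$$L_n\text{ satisfies an LDP if and only if }\theta\le\frac M{M-1}.$$

By Theorem 3.3, the LDP is equivalent to $T^+\equiv0$. Paths are constant on the blocks $[m_k,m_{k+1})$. If $\theta>M/(M-1)$, then at time $m_{k+1}-1$ the last block takes up a fraction tending to $1-1/\theta>1/M$. So $T^+=\infty$ at the uniform vector.

Now let $\theta\le M/(M-1)$ and $v\in\Omega$. We assign states to blocks backward from time $n$, starting with demands $nv_i$. If the current block ends at time $t$, the remaining demands sum to $t$, and the block has length at most $t/M+1$. Give it to a state with largest demand.

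No demand falls below $-1$, and the final demands sum to zero. So the occupation is $nv+O(1)$. The toll is $O(\log^2n)$, and hence $T^+(v)=0$. For $M=2$, this greedy step is Kakeya's argument for subsums of a series [12].

10.2. *A periodic chain with a different rate function.* Let $\Sigma=\{a,b,0,1\}$, and let $\pi$ be uniform. Under $P$, the states $a$ and $b$ are absorbing, and $C=\{0,1\}$ is a deterministic cycle. Write $e(n)=n\bmod2$. In $P_n$, give probability $1/(3n)$ to each of the steps
$$a\to e(n),\qquad a\to b,\qquad e(n)\to b,$$
and subtract this mass from the inner step in the same row.

A path entering $C$ from $a$ has $X_n=e(n)$ ever after, so it never reaches $b$. A path starting at $1$ can leave for $b$ at any time. Thus any two classes can be occupied in any proportions with toll $O(\log n)$, but no path visits all three.

So $T^-=T^+$ is zero on the boundary of the triangle $\Omega$ and infinite in its interior. The LDP holds by Theorem 3.1. However, $\Phi_u\equiv0$, so statement (b) of Theorem 3.3 fails.

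In fact, this rate function is not $\mathbb J_U$, in the notation of [8], for any matrix $U$. Suppose the routing term of $\mathbb J_U$ vanishes at the midpoint of each edge. Then either some pair is joined by two free steps through the third class, or every pair is joined by a free step in some direction. In both cases the three classes can be ordered along free steps, and the routing term vanishes identically.

## APPENDIX

A.1. *Proof of Lemma 2.2.* The cost of an ordered list of classes is $\sum_is_i\ell_i$, where $\ell_i$ is the sum of $u$ over the steps from $i$ onward. Put $\ell_*=0$.

STEP 1. Consider a list of finite cost. Move an entry $i$ to a later place, between consecutive entries $a,b$ with $u(a,i)+u(i,b)=u(a,b)$; here $b=*$ is allowed. By the triangle inequality, no other coefficient increases. If $i'$ was the successor of $i$, the coefficient of $i$ drops by
$$u(i,i')+(\ell_{i'}-\ell_a)+u(a,i)\ \ge\ u(i,i')+u(i',i).$$

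In particular, each class can be moved next to the last member of its cluster without increasing the cost. So $\Phi_u(s)$ is the minimum of $\ell^\sigma(s)$ over orderings of the clusters charged by $s$. In a list of distinct clusters, any such move strictly lowers the cost. Hence every minimizing $\sigma$ of finite cost is essential.

STEP 2. Let $\sigma$ be essential, and let $\sigma'\ne\sigma$ be a reordering of finite cost. Write $\ell_h$ and $\ell'_h$ for the coefficients of $i_h$ in the two lists. Suppose that $i_{h+1},\dots,i_k$ occur in this order in $\sigma'$, with $\ell'_m=\ell_m$ for all $m>h$. This is vacuous for $h=k$.

If $i_h$ came after $i_{h+1}$ in $\sigma'$, it would lie between $i_m$ and $i_{m+1}$ for some $m>h$. Then
$$u(i_m,i_{m+1})=\ell'_m-\ell'_{m+1}\ge u(i_m,i_h)+u(i_h,i_{m+1}),$$
which puts $i_h$ in the shadow of $(i_{h+1},\dots,i_k)$. So $i_h$ precedes $i_{h+1}$, and $\ell'_h\ge\ell_h$. If equality holds, continue with $h-1$.

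Since $\sigma'\ne\sigma$, the last coefficient at which the two lists differ is larger for $\sigma'$. Thus $\ell^\sigma(s)<\ell^{\sigma'}(s)$ when the ratios $s(K_{h+1})/s(K_h)$ are large. With Step 1, this proves (i).

For (ii), take $\sigma$ minimizing at $s$, and any $s'\in\mathcal O^+_\sigma$. Then $s+\eta s'\in\mathcal O_\sigma^+$ for all $\eta>0$. $\square$

A.2. *Proof of Corollary 3.3.* Since $g(x,x)>0$, there are no degenerate states and Condition MIX holds. Since $g$ is irreducible, every state is reachable at all large times. The energy $H$ is constant on each class.

Let $H^\uparrow(i,j)<\infty$ be the least total climb $\sum(H(x_m)-H(x_{m-1}))_+$ along a $g$-path from $C_i$ to $C_j$. Let $\beta^-$ and $\beta^+$ be the lower and upper limits of $\beta_n/n$. Then $u=\beta^-H^\uparrow$. Using minimizing paths of at most $\mathfrak r$ steps gives $w^+\le\beta^+H^\uparrow$. If $\beta^-=\beta^+$, Theorem 3.2 gives the LDP.

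Suppose $\beta^-<\beta^+$, and let $i\ne j$ be closed classes. Then $H_0=\min\{H^\uparrow(i,j),H^\uparrow(j,i)\}>0$. Put $v=(e_i+e_j)/2$. A path with occupation within $\varepsilon n$ of $nv$ visits both classes after time $(1/2-2\varepsilon)n$. Since $\beta_n$ is nondecreasing, its toll is at least $H_0\beta_{\lfloor(1/2-2\varepsilon)n\rfloor}$. Hence
$$T^+(v)\ge\tfrac12\beta^+H_0>\tfrac12\beta^-H_0=\Phi_u(v).$$
By Theorem 3.3, no LDP holds. $\square$
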